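# PHANTOM MAPS, SNT-THEORY, AND THE CLASSIFICATION OF SPACES OF FINITE TYPE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit a simply connected complex $U$ of finite type with the following property. The homotopy classification of *all* simply connected complexes of finite type embeds continuously into that of the spaces having the same $n$-type as $U$ for all $n$, and the same localization as $U$ at every prime. Both problems are equivalent to the classification of sequences of integral trilinear forms, and both are complete analytic. The Gray filtration on SNT sets, continued transfinitely, separates homotopy types, but no countable ordinal bounds its length.

Self-equivalences behave much better. For any simply connected $X$ of finite type, the image of $\mathrm{Aut}(X)$ in $\mathrm{Aut}(X^{(n)})$ is finitely presented, and its image in the automorphisms of each homology group is arithmetic up to a virtually polycyclic quotient. This extends the Sullivan–Wilkerson theorem to infinite complexes. We also determine, up to commensurability, all the linear groups which arise in this way.

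## 1. Introduction

By a *space* we mean a pointed, simply connected CW-complex with finite skeleta. The localizations, completions, loop spaces and homotopy fibers used in proofs are exempt from this convention. We write $X^{(n)}$ for the $n$-th Postnikov section of $X$, and $\mathrm{Aut}(X)$ for its group of homotopy classes of self-equivalences.

The set $\mathrm{SNT}(X)$ consists of the homotopy types $Y$ with $Y^{(n)}\simeq X^{(n)}$ for all $n$. Such a $Y$ is a *clone* of $X$ if moreover $Y_{(p)}\simeq X_{(p)}$ for every prime $p$ [18]. A map $A\to W$ is *phantom* if it is inessential on each skeleton. Its cofiber then belongs to $\mathrm{SNT}(W\vee\Sigma A)$ [8, 11].

J. H. C. Whitehead asked whether a complex is determined by its $n$-types. Adams [1] showed that it is not, and Gray [8] found examples of finite type. Wilkerson [28] identified $\mathrm{SNT}(X)$ with $\varprojlim^1\mathrm{Aut}(X^{(n)})$. McGibbon and Møller proved that this set is either a point or uncountable [19], and asked how its elements can be told apart [20]. Ghienne [7], pointing out how little was known of its structure, filtered it by an analogue of the Gray index of phantom maps. Iriye [13] showed that this filtration does not detect every element.

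We determine how hard the problem is in general. Within a single SNT set, and even among the clones of a single space, it is as hard as the homotopy classification of all spaces. In particular it admits no Borel solution.

The known criteria for the triviality of $\mathrm{SNT}(X)$ and of its filtration terms [19, 7] are expressed through the image of $\mathrm{Aut}(X)\to\mathrm{Aut}(X^{(n)})$. Our second goal is a structure theorem for this group, valid for every space.

Sections 2 and 3 contain the statements. Sections 4 and 5 translate spaces into lattices and lattices into phantom maps. Sections 6 and 7 draw the consequences.

## 2. The classification problem on SNT sets

To compare classification problems, we describe a space by a sequence of integers. Call *model* a free simplicial group $G$ with $G_0=1$ and with finitely many nondegenerate generators in each degree. By Kan [14], a space with one vertex and no $1$-cells is equivalent to the classifying space of a model with one generator of degree $q$ for each $(q+1)$-cell. The normalized chain complex of $G^{ab}$ is then the reduced cellular chain complex, shifted down by one.

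A model is specified by listing the faces of its generators, degree by degree. The models thus form a closed subspace $\mathcal M$ of $\mathbb N^{\mathbb N}$, and we regard each of them as the space it classifies. A map between such sets of sequences is *continuous* when each term of the output depends on only finitely many terms of the input.

**Definition 2.1.** *Fix a sequence $r_1,r_2,\dots$ of positive integers taking every positive value infinitely often, and put $L_i:=\mathbb Z^{r_i}$. Let*
$$\mathcal T:=\prod_{a<b<c}L_a\otimes L_b\otimes L_c .$$
*For $t,t'\in\mathcal T$, write $t\sim t'$ if there are $g_i\in GL(L_i)$ such that $(g_a\otimes g_b\otimes g_c)\,t_{abc}=\pm t'_{abc}$ for all $a<b<c$, the signs being independent. Finally set*
$$U:=\bigvee_{i\ge1}\ \bigvee^{r_i}S^{2^i+1}\ \vee\ \bigvee_{a<b<c}\Sigma^{2^a+2^b+2^c-2}K(\mathbb Z,3).$$

Here is the main result.

**Theorem 2.2.** *There are continuous maps $\tau:\mathcal M\to\mathcal T$ and $\Phi:\mathcal T\to\mathcal M$ with the following properties.*

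*1) $X\simeq Y$ if and only if $\tau(X)\sim\tau(Y)$.*

*2) Every $\Phi(t)$ is a clone of $U$.*

*3) $\Phi(t)\simeq\Phi(t')$ if and only if $t\sim t'$.*

The composite $\Phi\tau$ turns any space into a clone of $U$, and it both preserves and reflects homotopy equivalence. Knowing all the Postnikov sections and all the localizations of a space therefore does not make the general classification problem any easier.

We can say how hard that problem is. The relation $\simeq$ is an analytic subset of $\mathcal M\times\mathcal M$, since it asserts the existence of a homomorphism inducing an isomorphism in homology. The standard example of a complete analytic set, which in particular is not Borel, is the set of trees on $\mathbb N$ having an infinite branch [15, 27.1].

**Theorem 2.3.** *There is a continuous map $S\mapsto(X_S,Y_S)$, from trees on $\mathbb N$ to pairs of clones of $U$, such that $X_S\simeq Y_S$ if and only if $S$ has an infinite branch. Hence homotopy equivalence of spaces is complete analytic.*

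**Remark 2.4.** It follows that the clones of $U$ cannot be classified by invariants which are computed and compared in a Borel way. The descriptive set theory of phantom maps was begun by Bergfalk, Lupini and Panagiotopoulos [3], who showed that homotopy of maps into a polyhedral $H$-group *is* a Borel relation. Non-Borel orbit relations of products of countable groups go back to Solecki [25].

We turn to the Gray filtration. For $Y\in\mathrm{SNT}(X)$, let $\mathrm{Iso}^0_n$ be the set of homotopy classes of equivalences $X^{(n)}\to Y^{(n)}$, $n\ge0$. Define subtowers by
$$\mathrm{Iso}^{\alpha+1}_n:=\bigcap_{m\ge n}\mathrm{Im}\big(\mathrm{Iso}^\alpha_m\to\mathrm{Iso}^\alpha_n\big),$$
taking intersections at limit ordinals.

**Definition 2.5.** *For an ordinal $\alpha$ and an integer $k\ge0$, set*
$$\mathrm{SNT}^{\omega\alpha+k}(X):=\{Y\in\mathrm{SNT}(X)\mid \mathrm{Iso}^{\alpha+1}_k\neq\emptyset\}.$$

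For $\alpha=0$ this is Ghienne's filtration [7, Theorem 3.1]. Since $X^{(0)}$ is a point, $\mathrm{SNT}^{\omega}(X)$ is his $\mathrm{SNT}^\infty(X)$. Iriye [13, Corollary 1.3] found a space for which this term is nontrivial. A transfinite filtration of the same kind was considered for phantom maps by Hà and Strom [10].

**Theorem 2.6.**

*1) For every space $X$ there is a countable ordinal $\xi$ with $\mathrm{SNT}^\xi(X)=\{X\}$.*

*2) For every countable ordinal $\xi$ there are clones $X\not\simeq Y$ of $U$ with $Y\in\mathrm{SNT}^\xi(X)$.*

## 3. The image of $\mathrm{Aut}(X)$

Sullivan [27] and Wilkerson [29] proved that $\mathrm{Aut}(X^{(n)})$ is an arithmetic group, up to finite kernel and finite index. The same holds for $\mathrm{Aut}(X)$ when $X$ is a finite complex. For an infinite complex, their theorem only says that the image of $\mathrm{Aut}(X)$ is some subgroup of such a group, and subgroups of arithmetic groups need not even be finitely generated.

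All algebraic groups below are linear and defined over $\mathbb Q$. Let $\Lambda$ be a subgroup of an arithmetic group, and $H$ its Zariski closure. We denote by $P=P(\Lambda)$ the last term of the derived series of the identity component $H^\circ$. It is connected and perfect, so it is a semidirect product of a unipotent and a semisimple group. Replacing the latter by its simply connected cover gives an isogeny $\widetilde P\to P$.

**Definition 3.1.** *The group $\Lambda$ is* nearly arithmetic *if $\Lambda\cap P$ is an arithmetic subgroup of $P$. It is of* congruence type *if it contains the image of a congruence subgroup of $\widetilde P(\mathbb Q)$.*

The second condition implies the first. The quotient $\Lambda/(\Lambda\cap P)$ is a virtually solvable subgroup of an arithmetic group, hence is virtually polycyclic by Mal'cev's theorem [24]. Arithmetic groups are of type $F_\infty$ [4]. So nearly arithmetic groups are of type $F_\infty$, and in particular are finitely presented.

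**Theorem 3.2.** *Let $X$ be any space and $n\ge2$.*

*1) The images of $\mathrm{Aut}(X)$ in $GL(H_{\le n}(X;\mathbb Q))$ and in $GL(H_n(X;\mathbb Q))$ are of congruence type.*

*2) The image of $\mathrm{Aut}(X)\to\mathrm{Aut}(X^{(n)})$ is an extension of a nearly arithmetic group, with virtually polycyclic kernel. It is therefore of type $F_\infty$.*

For example, a Zariski dense subgroup of $SL_r(\mathbb Z)$ can be the image of $\mathrm{Aut}(X)$ on a homology group only if it is a congruence subgroup. Thin groups never occur.

**Corollary 3.3.** *If $\mathrm{Aut}(X)$ is countable, then it is finitely presented, and indeed of type $F_\infty$.*

This restricts the answer to Kahn's realization problem in finite type. Without a finiteness hypothesis every group can be realized [2].

Up to commensurability, Theorem 3.2 is the only restriction on the action on a homology group.

**Theorem 3.4.** *A subgroup $\Lambda\subseteq GL_r(\mathbb Z)$ is nearly arithmetic if and only if there are a space $X$, an integer $d$ and an isomorphism $H_d(X)/\mathrm{torsion}\cong\mathbb Z^r$ for which the image of $\mathrm{Aut}(X)$ is commensurable with $\Lambda$. One can always take $X$ to be a clone of $U$.*

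In particular every solvable subgroup of $GL_r(\mathbb Z)$ occurs up to commensurability, so "nearly arithmetic" cannot be improved to "arithmetic".

## 4. From spaces to lattices

This section proves Point 1) of Theorem 2.2. The use of nilpotent quotients of simplicial groups follows Wilkerson [29]. The reduction of isomorphism problems to orbits of integral tensors is in the spirit of Grunewald and Segal [9]. We need in addition to replace homotopy equivalences by strict isomorphisms in all degrees at once.

**Definition 4.1.** *A* signature *consists of a countable set of names $i$ and a countable family of words of length $1$, $2$ or $3$ in the letters $i$, $i^*$. A* lattice system *of this signature consists of lattices $V_i=\mathbb Z^{n_i}$ and, for each word, a tensor in the corresponding product of the $V_i$ and their duals. An* isomorphism *is a family of isomorphisms $V_i\to V'_i$ carrying each tensor to its counterpart.*

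Given a space $X$ and $q\ge1$, write $H_q:=H_{q+1}(X)$ in invariant factor form, with $s_q$ cyclic summands. Let $F_q:=\mathbb Z^{s_q}\oplus\mathbb Z^{s_q}\to H_q$ be the obvious surjection on the first summand and zero on the second. Let $R_q$ be its kernel.

Define a chain complex $C(H)$ by $C_q:=F_q\oplus R_{q-1}$, where $R_0=0$. Its differential is zero on $F_q$ and is the inclusion into $F_{q-1}$ on $R_{q-1}$. A model $G$ of $X$ is *standard* if the normalized complex of $G^{ab}$ is isomorphic to $C(H)$.

**Lemma 4.2.** *There is a continuous map assigning to each model a standard model of the same homotopy type.*

*Proof.* Take a minimal cell structure [12, Proposition 4C.1]. For each $q$, wedge on $s_q$ discs, each made of a $(q+1)$-cell and a $(q+2)$-cell. The resulting chain complex is $C(H)$.

The minimal structure and its map to the given space are built by induction on skeleta, and each step is possible whatever the earlier choices. In terms of models, a step is a choice of finitely many words, subject to a condition involving only a finite skeleton of the given model. Always taking the first admissible choice gives continuity. □

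**Lemma 4.3.** *Every homotopy equivalence $f:G\to G'$ between standard models is homotopic to a homomorphism inducing an isomorphism $G^{ab}\to G'^{ab}$.*

*Proof.* Identify both normalized complexes with $C(H)$. Then $f$ induces a chain map $\varphi$ of $C(H)$ and automorphisms $\alpha_q$ of $H_q$.

By Whitehead's lemma, $\alpha_q\oplus\alpha_q^{-1}$ is a product of elementary automorphisms of $H_q\oplus H_q$. Each of these lifts to an automorphism of $\mathbb Z^{s_q}\oplus\mathbb Z^{s_q}$. Projecting to the first copy of $H_q$, we see that $\alpha_q$ lifts to an automorphism $\beta_q$ of $F_q$.

The map $\varphi$ preserves the group of cycles $F_q$, and $\beta_q-\varphi$ sends $F_q$ into $R_q$. View this difference as a map $h:C_q\to C_{q+1}$ vanishing on the summand $R_{q-1}$. The chain map $\varphi':=\varphi+dh+hd$ restricts to $\beta_q$ on $F_q$. It therefore induces $\beta_{q-1}|R_{q-1}$ on $C_q/F_q$, and so it is an isomorphism.

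By the Dold–Kan correspondence, $f^{ab}$ is thus homotopic to an isomorphism. In simplicial groups, $G$ is cofibrant and the surjection $G'\to G'^{ab}$ is a fibration [23]. We can then lift this homotopy to a homotopy starting at $f$. □

To a model $G$ we associate the lattice system $T(G)$ with lattices
$$V_{q,c}:=\mathbb Z[G_q]/I^c\qquad(q\ge0,\ c\ge1).$$
Here $I$ is the augmentation ideal, and we use the Magnus bases. The tensors are the units, the products, the faces, the degeneracies, the projections $V_{q,c+1}\to V_{q,c}$, and the coproducts $V_{q,2c}\to V_{q,c}\otimes V_{q,c}$.

The signature does not depend on $G$, and $G\mapsto T(G)$ is continuous. The kernel of $V_{\bullet,2}\to V_{\bullet,1}$ is $G^{ab}$, so an isomorphism of these systems induces an isomorphism in homology.

**Proposition 4.4.** *Let $G,G'$ be standard models of $X,X'$. An isomorphism $H_*(X)\to H_*(X')$ is induced by a homotopy equivalence if and only if it is induced by an isomorphism $T(G)\to T(G')$.*

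*Proof.* A homotopy equivalence can be represented as in Lemma 4.3. It then induces isomorphisms on all $V_{q,c}$, since the associated graded ring of $\mathbb Z[G_q]$ is the tensor algebra on $G_q^{ab}$.

Conversely, an isomorphism of systems induces an isomorphism of the simplicial complete Hopf algebras $\varprojlim_cV_{\bullet,c}$. It therefore induces an isomorphism of their simplicial groups of group-like elements.

Let $\gamma_c$ denote the lower central series. We claim that the group-like elements form $\widehat G:=\varprojlim_cG/\gamma_cG$. By the theorems of Magnus and Witt [17, Chapter 5], $G_q/\gamma_c$ embeds in $V_{q,c}$, and $\gamma_c/\gamma_{c+1}$ maps onto the degree $c$ part of the free Lie ring. This part is exactly the group of primitives in $I^c/I^{c+1}$. A group-like element congruent to $1$ modulo $I^c$ has primitive leading term. After multiplication by an element of $\gamma_c$, it becomes congruent to $1$ modulo $I^{c+1}$. The claim follows by induction.

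We have obtained an isomorphism $\widehat G\to\widehat G'$ covering the given isomorphism $G^{ab}\to G'^{ab}$. By Curtis's theorem [6], the connectivity of $\gamma_cG$ tends to infinity with $c$, because $G$ is free and connected. Hence $G\to\widehat G$ and $G'\to\widehat G'$ are weak equivalences.

There is then a homotopy equivalence $G\to G'$ compatible, up to homotopy, with $\widehat G\to\widehat G'$. Composing with $\widehat G'\to G'^{ab}$ shows that it induces the required map in homology. □

**Lemma 4.5.** *For every signature there is a continuous map $T\mapsto t(T)$, from lattice systems to $\mathcal T$, such that $T\cong T'$ if and only if $t(T)\sim t(T')$.*

*Moreover, each nonzero lattice $V_i$ of $T$ is identified with some $L_a$. The $a$-th components of the families realizing $t(T)\sim t(T)$ are exactly the maps $\pm g_i$, where $g\in\mathrm{Aut}(T)$.*

*Proof.* For each name $i$, introduce lattices
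$$E_{i,0}:=V_i,\qquad E_{i,k}:=V_i^*\oplus\mathbb Ze^*\ \ (k\text{ odd}),\qquad E_{i,k}:=V_i\oplus\mathbb Ze\ \ (k>0\text{ even}).$$
For $k\ge1$, the lattices $E_{i,k}$ and $E_{i,k+1}$ are dual to each other. Consider the following tensors:

(i) the identity tensor of $V_i$, in $E_{i,0}\otimes E_{i,1}$ (we omit it, and $E_{i,0}$, if $V_i=0$);

(ii) the identity tensor in $E_{i,k}\otimes E_{i,k+1}$, for each $k\ge1$;

(iii) the tensor $e^*\otimes e\in E_{i,1}\otimes E_{i,2}$;

(iv) for each tensor $s$ of $T$, the tensor $s+\epsilon_s$, where $\epsilon_s$ is the corresponding product of copies of $e$ and $e^*$.

In (iv) we place the factors in distinct lattices $E_{i,k}$, with $k\ge1$ of the appropriate parity, which are used for no other tensor of $T$. Multiply each tensor of order less than three by the generators of one or two new lattices of rank one, reserved for it. All the tensors are now nonzero and trilinear, and they involve distinct triples of lattices.

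The set of labels $\nu$ of all these lattices depends only on the signature. Choose an injection $(\nu,r)\mapsto a(\nu,r)$ with $r_{a(\nu,r)}=r$. Place the lattice with label $\nu$ and rank $r$ at the index $a(\nu,r)$. The tensors above, completed by zeros, define $t(T)$, which depends continuously on $T$.

An isomorphism $g:T\to T'$ gives $t(T)\sim t(T')$. Indeed, use $g_i$ on $E_{i,0}$, use $g_i\oplus1$ or its contragredient on $E_{i,k}$, and use the identity elsewhere.

Conversely, suppose that $h$ realizes $t(T)\sim t(T')$. The two sequences have the same support, so (ii) shows that $V_i$ and $V_i'$ have the same rank. Again by (ii), $h_{i,k+1}$ is the contragredient of $h_{i,k}$ up to sign.

By (iii), $h_{i,2}$ preserves both $\mathbb Ze$ and the annihilator $V_i$ of $e^*$. Thus $h_{i,2}=\pm(g_i\oplus1)$ for a unique $g_i$. This determines all the $h_{i,k}$ up to sign, and (i) gives $h_{i,0}=\pm g_i$.

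Now (iv) reads $gs+\epsilon_s=\pm(s'+\epsilon_s)$, which forces $gs=s'$. So $g$ is an isomorphism. For the last assertion, take $L_a=E_{i,0}$ and note that any component of $h$ may be replaced by its negative. □

*Proof of Point 1) of Theorem 2.2.* Set $\tau(X):=t(T(G))$, where $G$ is the standard model given by Lemma 4.2. Apply Proposition 4.4 and Lemma 4.5. □

## 5. From lattices to phantom maps

We shall record the tensors $t_{abc}$ as triple Whitehead products, multiplied by an irrational profinite integer. The multiplication makes them invisible to Postnikov sections and to localizations.

Let $W:=\bigvee_iW_i$, where $W_i$ is a wedge of $r_i$ spheres of dimension $2^i+1$. Identify $\pi_{2^i}(\Omega W_i)$ with $L_i$. For a triple $j=(a,b,c)$ with $a<b<c$, put
$$D_j:=2^a+2^b+2^c,\qquad A_j:=\Sigma^{D_j-3}K(\mathbb Z,3),\qquad A:=\bigvee_jA_j .$$
Then $U=W\vee\Sigma A$, and the integers $2^i$ and $D_j$ are all distinct. The bottom cell $\iota_j:S^{D_j}\to A_j$ is a rational equivalence.

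Samelson products define a homomorphism
$$w:L_a\otimes L_b\otimes L_c\to\pi_{D_j}(\Omega W)=\pi_{D_j+1}(W),\qquad x\otimes y\otimes z\mapsto[[x,y],z].$$
The rational homotopy Lie algebra $\mathfrak L$ of $W$ is free on $\bigoplus_iL_i\otimes\mathbb Q$. The map $w$ is injective into $\mathfrak L$: in the tensor algebra, the component of $[[x,y],z]$ in $L_a\otimes L_b\otimes L_c$ is $x\otimes y\otimes z$.

Consider the fibration $W_\rho\to W\xrightarrow{\hat e}\widehat W$ given by profinite completion, with connecting map $\partial:\pi_{n+1}(\widehat W)\to\pi_n(W_\rho)$. We have $\pi_n(W_\rho)=\pi_{n+1}(W)\otimes\widehat{\mathbb Z}/\mathbb Z$. So $W_\rho$ is simply connected and rational, and $\iota_j$ induces a bijection
$$[A_j,W_\rho]\cong\pi_{D_j}(W_\rho).$$

Let $\vartheta\in\widehat{\mathbb Z}=\prod_p\mathbb Z_p$ have component $1$ at the prime $2$ and component $0$ at all the other primes. The elements $1$ and $\vartheta$ are linearly independent over $\mathbb Q$ in $\mathbb A:=\widehat{\mathbb Z}\otimes\mathbb Q$.

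For $t\in\mathcal T$, let $\tilde\varphi_t:A\to W_\rho$ be the map whose restriction to $A_j$ corresponds to $\partial(\vartheta\,w(t_j))$. Let $\varphi_t:A\to W$ be its projection. We define
$$\Phi(t):=W\cup_{\varphi_t}CA .$$

To get a model, fix models of $W$ and of the $A_j$. Fix also a homomorphism representing $\varphi_t|A_j$ for each $j$ and each value of $t_j$. Then form the mapping cone in simplicial groups. Each skeleton involves only finitely many $t_j$, so $\Phi$ is continuous.

*Proof of Point 2) of Theorem 2.2.* Since $\hat e\varphi_t$ is inessential, $\varphi_t$ is phantom [26, Theorem 3.2]. Hence $\Phi(t)\in\mathrm{SNT}(U)$.

The composite $W_\rho\to W\to W_{(p)}$ factors through the fiber of $W_{(p)}\to\widehat W_p$. This fiber is a rational space, with homotopy groups $\pi_{n+1}(W)\otimes\mathbb Z_p/\mathbb Z_{(p)}$. The class $\partial(\vartheta\,w(t_j))$ vanishes there, because the $p$-component of $\vartheta$ is an integer. So $\varphi_t$ is $p$-locally inessential, and $\Phi(t)_{(p)}\simeq U_{(p)}$. □

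The lift $\tilde\varphi_t$ amounts to a nullhomotopy of $\hat e\varphi_t$, that is, to an extension
$$\lambda_t:\Phi(t)\to\widehat W$$
of $\hat e$.

**Lemma 5.1.**

*1) There are classes $m_j\in\pi_{D_j+1}(\Phi(t))$, projecting to generators of $\pi_{D_j+1}(\Sigma A_j)$, with $(\lambda_t)_*m_j=\vartheta\,w(t_j)$.*

*2) Modulo torsion, $H_{2^i+1}(\Phi(t))=L_i$ and $H_{D_j+1}(\Phi(t))=\mathbb Zm_j$. The rational homotopy Lie algebra of $\Phi(t)$ is free on the $L_i\otimes\mathbb Q$ and the $m_j$.*

*3) Two maps $\Phi(t)\to\widehat W$ which are homotopic on $W$ are homotopic.*

*Proof.* Point 1). Glue a nullhomotopy of $\varphi_t\iota_j$ in $W$ to the cone on $\iota_j$. This gives a class $m_j$. With the appropriate orientation, the definition of $\partial$ gives $\partial((\lambda_t)_*m_j)=[\tilde\varphi_t\iota_j]$. Hence $(\lambda_t)_*m_j-\vartheta\,w(t_j)$ comes from $\pi_{D_j+1}(W)$. Subtract this element from $m_j$.

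Point 2). As $\varphi_t$ is inessential on each skeleton, $H_*(W)$ is a direct summand of $H_*(\Phi(t))$, with complement $\widetilde H_*(\Sigma A)$. This gives the first assertion. It also shows that $W\vee\bigvee_jS^{D_j+1}\to\Phi(t)$ is a rational equivalence, which gives the second.

Point 3). The two maps differ by the coaction of an element of $[\Sigma A,\widehat W]=\prod_j[A_j,\Omega\widehat W]$. By the Hilton–Milnor theorem, $\Omega\widehat W$ is weakly equivalent to a product of spaces $\Omega\widehat{S^n}$. By Zabrodsky's extension of Miller's theorem, $[\Sigma^lK(\mathbb Z,3),\Omega\widehat{S^n}]=*$ for all $l\ge0$ ([30]; see [7, Proposition 5.5]). □

**Proposition 5.2.** *Let $g=(g_i)$ with $g_i\in GL(L_i)$. There is a homotopy equivalence $\Phi(t)\to\Phi(t')$ inducing $g_i$ on $H_{2^i+1}/\mathrm{torsion}$ for all $i$ if and only if $gt_j=\pm t'_j$ for all $j$.*

*Proof.* Suppose first that $gt_j=\varepsilon_jt'_j$ with $\varepsilon_j=\pm1$. Realize $g$ by a wedge of self-equivalences of the $W_i$, and let $g_\rho$ be the induced self-map of $W_\rho$. Let $\varepsilon:A\to A$ have degree $\varepsilon_j$ on the suspension coordinate of $A_j$.

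By naturality of $w$ and $\partial$, the maps $g_\rho\tilde\varphi_t$ and $\tilde\varphi_{t'}\varepsilon$ agree on every $\iota_j$. They are therefore homotopic. Thus $g\varphi_t\simeq\varphi_{t'}\varepsilon$, and the induced map of cofibers is the required equivalence.

Conversely, let $h:\Phi(t)\to\Phi(t')$ be an equivalence inducing the $g_i$. By Point 2) of Lemma 5.1, it sends the homology class of $m_j$ to that of $\varepsilon_jm'_j$ modulo torsion, for some $\varepsilon_j=\pm1$. The Hurewicz map identifies the indecomposables of the homotopy Lie algebra with the reduced rational homology. Hence, modulo decomposables,
$$h_*x\equiv gx\quad(x\in L_i),\qquad h_*m_j\equiv\varepsilon_jm_j' .$$

The restriction of $\lambda_{t'}h$ to $W$ extends to a map $k:\widehat W\to\widehat W$. By Point 3) of Lemma 5.1,
$$k\lambda_t\simeq\lambda_{t'}h. \tag{$*$}$$

Any additive map between finitely generated $\widehat{\mathbb Z}$-modules is $\widehat{\mathbb Z}$-linear. So the rational homotopy Lie algebra of $\widehat W$ is $\mathfrak L\otimes\mathbb A$, and $k_*$ is an $\mathbb A$-linear Lie endomorphism of it. We grade this Lie algebra by bracket length. The map $(\lambda_{t'})_*$ is the inclusion on $\mathfrak L$, and it sends each generator $m'_l$ to an element of length exactly $3$.

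Applying $(*)$ to $x\in L_i$ gives $k_*x=gx+(\text{length}\ge2)$. Consequently
$$k_*(\lambda_t)_*m_j=\vartheta\,k_*w(t_j)=\vartheta\,w(gt_j)+(\text{length}\ge4).$$

On the other hand, write $h_*m_j=\varepsilon_jm'_j+u+v$. Here $u\in\mathfrak L$, and $v$ is a combination of brackets of at least two generators, one of which is some $m'_l$. Then
$$(\lambda_{t'})_*h_*m_j=\varepsilon_j\vartheta\,w(t'_j)+u+(\text{length}\ge4).$$

By $(*)$ these two elements are equal. Comparing their parts of length $3$, we find that
$$\vartheta\,w(gt_j-\varepsilon_jt'_j)\in\mathfrak L .$$
Since $1$ and $\vartheta$ are independent over $\mathbb Q$, this forces $w(gt_j-\varepsilon_jt'_j)=0$. As $w$ is injective, $gt_j=\varepsilon_jt'_j$. □

*Proof of Point 3) of Theorem 2.2.* Any equivalence $\Phi(t)\to\Phi(t')$ induces some family $g_i\in GL(L_i)$. Apply Proposition 5.2. □

## 6. Trees and the transfinite Gray filtration

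Let $S\subseteq\mathbb N^{<\mathbb N}$ be a tree. Introduce integer unknowns
$$x_{s,\sigma},\qquad y_{s,\sigma,p},\qquad z_{s,\sigma,p,N},$$
where $s\in\mathbb N^{<\mathbb N}$, $\sigma\in\{2,3\}^{|s|}$, $p\in\{2,3\}$ and $N\ge1$. Juxtaposition of indices denotes concatenation. Consider the linear equations
$$x_{\emptyset,\emptyset}=1,\qquad x_{s,\sigma}=y_{s,\sigma,2}+y_{s,\sigma,3},\qquad y_{s,\sigma,p}=\sum_{n<N,\ sn\in S}p^n\,x_{sn,\sigma p}+p^Nz_{s,\sigma,p,N}.$$

**Lemma 6.1.** *These equations have an integral solution if and only if $S$ has an infinite branch.*

*Proof.* Take a solution, and suppose $x_{s,\sigma}\neq0$. Then $y_{s,\sigma,p}\ne0$ for some $p$. This integer is not divisible by every $p^N$, so $x_{sn,\sigma p}\neq0$ for some $n$ with $sn\in S$. Starting from $x_{\emptyset,\emptyset}=1$, we obtain an infinite branch.

Conversely, fix a branch. Set to zero all the unknowns whose index $s$ is off the branch, and put $x_{\emptyset,\emptyset}=1$. Suppose that $s$ and $sn$ lie on the branch and that $x_{s,\sigma}$ has been defined. Write $x_{s,\sigma}=2^nu_2+3^nu_3$ with $u_2,u_3\in\mathbb Z$. Put
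$$x_{sn,\sigma p}:=u_p,\qquad y_{s,\sigma,p}:=p^nu_p .$$
Let $z_{s,\sigma,p,N}$ be $p^{n-N}u_p$ if $N\le n$, and $0$ otherwise. All the equations hold. □

*Proof of Theorem 2.3.* Enumerate the unknowns as $v_1,v_2,\dots$, and write the equations as $\sum_{i\le n_l}a_{li}v_i=b_l$. We can take the $n_l$ independent of $S$, and each coefficient depends continuously on $S$.

Let $V_n$ have basis $e,e_1,\dots,e_n$. Consider the following tensors: the vectors $e\in V_n$, the coordinate forms $e_1^*,\dots,e_n^*\in V_n^*$, and the inclusions $V_n\to V_{n+1}$. The automorphisms preserving them are exactly those of the form
$$e\mapsto e,\qquad e_i\mapsto e_i+v_ie,$$
with arbitrary integers $v_i$.

Let $T_S$ be obtained by adding the vectors $\sum_ia_{li}e_i\in V_{n_l}$. Let $T'_S$ be obtained by adding instead the vectors $\sum_ia_{li}e_i+b_le$. An isomorphism $T_S\to T'_S$ is then the same thing as a solution of the equations.

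Set $X_S:=\Phi(t(T_S))$ and $Y_S:=\Phi(t(T'_S))$. The result follows from Lemmas 6.1 and 4.5 and from Theorem 2.2. □

*Proof of Theorem 2.6.* Point 1). Write $\mathrm{Aut}^\alpha_n$ for $\mathrm{Iso}^\alpha_n$ in the case $Y=X$. These are subgroups of the countable groups $\mathrm{Aut}(X^{(n)})$. So there is a countable $\alpha$ with $\mathrm{Aut}_n^{\alpha+1}=\mathrm{Aut}_n^{\alpha}$ for all $n$. For this $\alpha$, the maps $\mathrm{Aut}^\alpha_{n+1}\to\mathrm{Aut}^\alpha_n$ are onto.

For any $Y$, a nonempty set $\mathrm{Iso}^\beta_n$ is a single orbit of $\mathrm{Aut}^\beta_n$. This follows by induction on $\beta$, since a nonempty intersection of cosets is a coset of the intersection.

If $Y\in\mathrm{SNT}^{\omega\alpha}(X)$, all the $\mathrm{Iso}^\alpha_n$ are nonempty, and so the maps between them are onto. We obtain a compatible sequence of equivalences $X^{(n)}\to Y^{(n)}$. Therefore $X\simeq Y$.

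Point 2). The countable set $\mathrm{Iso}^0_n$, together with its maps to the lower stages, depends only on finite skeleta of the two models. By induction on a countable ordinal $\alpha$, membership of a given element in $\mathrm{Iso}^\alpha_n$ is a Borel condition on the pair of models. Indeed, the inductive definition involves only quantifiers over countable sets.

The set of trees $S$ with $Y_S\in\mathrm{SNT}^\xi(X_S)$ is thus Borel. It contains every tree with an infinite branch, and those trees do not form a Borel set. So it also contains a tree with no infinite branch. For that tree $X_S\not\simeq Y_S$. □

## 7. Towers of congruence subgroups

We use the following standard facts about algebraic groups [22].

- A morphism carries an arithmetic subgroup onto an arithmetic subgroup of its image. If its kernel is finite, preimages of arithmetic subgroups are arithmetic.
- The *congruence topology* on $\mathbf G(\mathbb Q)$ is the one induced by $\mathbf G(\mathbb A)$. The congruence subgroups form a basis of neighborhoods of $1$, and every $\mathbb Q$-morphism of varieties is continuous.
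- A homomorphism from a connected simply connected group to $P$ lifts uniquely to $\widetilde P$, and the lift is defined over $\mathbb Q$.

The deep input is strong approximation for Zariski dense subgroups, in the following form.

**Theorem 7.1.** ([21, Theorem 5.4]; see [16, Proposition 2.4]) *Let $\mathbf G$ be connected, perfect and simply connected. A subgroup of an arithmetic subgroup of $\mathbf G$ which is Zariski dense, and closed in the congruence topology, is a congruence subgroup.*

Lubotzky and Venkataramana [16] use this to describe the congruence-closed subgroups of $GL_r(\mathbb Z)$. We need a class of groups which is also stable under taking images, and this is the reason for Definition 3.1.

**Lemma 7.2.**

*1) Congruence subgroups are of congruence type.*

*2) If $\Lambda\subseteq\mathbf G(\mathbb Q)$ is of congruence type and $f:\mathbf G\to\mathbf G'$ is a morphism, then $f(\Lambda)$ is of congruence type.*

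*3) The intersection of a nonempty family of subgroups of congruence type of $\mathbf G(\mathbb Q)$ is of congruence type.*

*Proof.* Point 1) follows from the continuity of $\widetilde P(\mathbb Q)\to\mathbf G(\mathbb Q)$.

Point 2). Put $P:=P(\Lambda)$ and $P':=P(f(\Lambda))=f(P)$. Then $f$ lifts to a surjection $\tilde f:\widetilde P\to\widetilde P'$. Choose a Levi decomposition $\widetilde P=R\rtimes S$. Its image $R'\rtimes S'$ is a Levi decomposition of $\widetilde P'$.

The surjection $R\to R'$ of unipotent groups has a section as a map of varieties, obtained from a linear section on Lie algebras by means of $\exp$ and $\log$. The surjection $S\to S'$ also has a section. Indeed, the product of the $\mathbb Q$-simple factors of $S$ not in the kernel maps to $S'$ by an isogeny, which is an isomorphism because $S'$ is simply connected.

Hence $\tilde f$ has a section $\sigma$ which is a $\mathbb Q$-morphism of varieties, with $\sigma(1)=1$. If $\Delta$ is a congruence subgroup of $\widetilde P(\mathbb Q)$, then $\tilde f(\Delta)$ contains $\sigma^{-1}(\Delta)$, which is a neighborhood of $1$. This proves the point.

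Point 3). Let $\Lambda:=\bigcap_i\Lambda_i$ and $P:=P(\Lambda)$, and let $\pi:\widetilde P\to P$ be the isogeny. Being connected and perfect, $P$ is contained in each $P(\Lambda_i)$. So $\pi$ lifts to a morphism $\widetilde P\to\widetilde{P(\Lambda_i)}$.

It follows that $\pi^{-1}(\Lambda_i)$ is an open subgroup of $\widetilde P(\mathbb Q)$, and hence a closed one. Therefore $\Delta:=\pi^{-1}(\Lambda)$ is closed.

Let $H$ be the Zariski closure of $\Lambda$. A sufficiently high term of the derived series of $\Lambda\cap H^\circ$ is Zariski dense in $P$. So $\Lambda\cap P$ is Zariski dense in $P$.

Choose an arithmetic subgroup $\Gamma$ of $P$ containing $\Lambda\cap P$. Then $\pi^{-1}(\Gamma)$ is arithmetic and contains $\Delta$, and its image has finite index in $\Gamma$. Thus $\pi(\Delta)$ has finite index in $\Lambda\cap P$. By connectedness, $\Delta$ is Zariski dense in $\widetilde P$. Theorem 7.1 now shows that $\Delta$ is a congruence subgroup. □

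**Theorem 7.3.** *Let $\cdots\to\mathbf G_2\to\mathbf G_1$ be a tower of algebraic groups, restricting to a tower of congruence subgroups $\Gamma_m\subseteq\mathbf G_m(\mathbb Q)$. Then the image $\Lambda_m$ of $\varprojlim_l\Gamma_l$ in $\Gamma_m$ is of congruence type, for every $m$.*

*Proof.* By Points 1) and 3) of Lemma 7.2, there is a smallest subgroup $\Lambda_m^\sharp$ of congruence type with $\Lambda_m\subseteq\Lambda^\sharp_m\subseteq\Gamma_m$.

By Point 2), the image of $\Lambda^\sharp_{m+1}$ in $\Gamma_m$ is of congruence type. This image contains $\Lambda_m$, so it contains $\Lambda^\sharp_m$.

Every element of $\Lambda_m^\sharp$ can therefore be lifted successively to $\Lambda^\sharp_{m+1},\Lambda^\sharp_{m+2},\dots$ It thus comes from $\varprojlim_l\Gamma_l$. Hence $\Lambda_m=\Lambda_m^\sharp$. □

*Proof of Theorem 3.2.* Point 1). Let $G$ be a standard model of $X$, and enumerate the lattices of $T(G)$ as $V_1,V_2,\dots$ Let $\mathbf G_m\subseteq\prod_{i\le m}GL(V_i\otimes\mathbb Q)$ be the stabilizer of all the tensors which involve only $V_1,\dots,V_m$. Then
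$$\Gamma_m:=\mathbf G_m(\mathbb Q)\cap\prod_{i\le m}GL(V_i)$$
is a congruence subgroup, and $\mathrm{Aut}(T(G))=\varprojlim\Gamma_m$.

For $m$ large, $\mathbf G_m$ acts algebraically on $G^{ab}\otimes\mathbb Q$ in degrees at most $n$, compatibly with the faces. It therefore acts algebraically on $H_{\le n}(X;\mathbb Q)$. By Proposition 4.4, the image of $\mathrm{Aut}(X)$ in the automorphisms of this vector space coincides with that of $\mathrm{Aut}(T(G))$. Apply Theorem 7.3 and Point 2) of Lemma 7.2.

Point 2). It remains to check that the kernel $N_n$ of $\mathrm{Aut}(X^{(n)})\to GL(H_{\le n}(X;\mathbb Q))$ is virtually polycyclic. By induction, it suffices to do this for the kernel $N'$ of $N_n\to N_{n-1}$.

The natural exact sequence
$$H_{n+1}(X^{(n-1)})\to\pi_n(X)\to H_n(X^{(n)})$$
shows that $N'$ acts unipotently on $\pi_n(X)\otimes\mathbb Q$. Its image in $\mathrm{Aut}(\pi_n(X))$ is then virtually polycyclic.

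By obstruction theory, the self-equivalences of $X^{(n)}$ inducing the identity on both $X^{(n-1)}$ and $\pi_n(X)$ form a quotient of $H^n(X^{(n-1)};\pi_n(X))$. This is a finitely generated abelian group, so $N'$ is virtually polycyclic. Finally, the class of groups of type $F_\infty$ is closed under extensions. □

*Proof of Corollary 3.3.* The map $\mathrm{Aut}(X)\to\varprojlim\mathrm{Aut}(X^{(n)})$ is onto. Its kernel is in bijection with the $\varprojlim^1$ of the countable groups $\pi_1\mathrm{Map}_*(X,X^{(n)})$, based at the Postnikov maps [5, Chapter IX]. Such a set is trivial or uncountable [19, Theorem 2]. So the map is an isomorphism.

The inverse limit is then a countable Polish group. By Baire's theorem it is discrete, and so it embeds in some $\mathrm{Aut}(X^{(n)})$. Apply Point 2) of Theorem 3.2. □

*Proof of Theorem 3.4.* Near arithmeticity is invariant under commensurability, so Theorem 3.2 gives one implication.

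Let $\Lambda\subseteq GL_r(\mathbb Z)$ be nearly arithmetic, with Zariski closure $H$. Let $\overline\Lambda\subseteq H(\mathbb Q)$ be its closure in $GL_r(\mathbb Z)$ for the congruence topology. Embed $H/P$ in some $GL_s$ in such a way that $\overline\Lambda$ maps into $GL_s(\mathbb Z)$.

The image of $\Lambda$ there is virtually solvable, and virtually solvable subgroups of $GL_s(\mathbb Z)$ are closed in the congruence topology [24, Chapter 4]. So $\Lambda$ and $\overline\Lambda$ have the same image. Since $\Lambda\cap P$ is arithmetic, we get
$$[\overline\Lambda:\Lambda]=[\overline\Lambda\cap P:\Lambda\cap P]<\infty .$$

We now realize $\overline\Lambda$ by a lattice system. Let $V:=\mathbb Z^r$, with basis $e_1,\dots,e_r$. For $N\ge2$, let $F_N$ be the image of $\Lambda$ in $GL_r(\mathbb Z/N)$. Equip $B_N:=\mathbb Z[F_N]$ with its coproduct and with all right translations. The automorphisms of $B_N$ preserving these tensors are the left translations by elements of $F_N$.

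The ring $B_N$ acts on $V/NV$, so we can form the lattice
$$Q_N:=\Big\{(v,b_1,\dots,b_r)\in V\oplus B_N^{\,r}\ \Big|\ v\equiv\sum_ib_ie_i \bmod N\Big\}.$$
Let $T$ be the system consisting of $V$, the $B_N$ and the $Q_N$, with the tensors above and the $r+1$ projections of each $Q_N$.

A pair $(g,f)\in GL(V)\times F_N$ preserves $Q_N$ if and only if $g\equiv f$ modulo $N$. The image of $\mathrm{Aut}(T)$ in $GL(V)$ therefore consists of those $g$ whose reduction lies in $F_N$ for every $N$. This is exactly $\overline\Lambda$.

Take $X:=\Phi(t(T))$, which is a clone of $U$. Let $a$ be the index with $L_a=V$ given by Lemma 4.5. By that lemma and Proposition 5.2, the image of $\mathrm{Aut}(X)$ in $GL(H_{2^a+1}(X)/\mathrm{torsion})$ is $\{\pm1\}\cdot\overline\Lambda$. This group contains $\Lambda$ with finite index. □
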